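# A monotonicity method for the heat equation with time-dependent conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The monotonicity method recovers inclusions in stationary problems by comparing boundary measurements in the sense of operator definiteness. For the heat equation, causality rules out such a comparison. We show that a test with a $2\times2$ block operator can replace it. From local measurements, the test recovers the outer shape of moving inclusions, with no regularity assumption on their boundary, their motion or their conductivity. We also prove that local measurements determine every conductivity that is piecewise analytic in space and time, including its unknown moving interfaces.

## 1. Introduction

Active thermography aims to image the thermal conductivity of a body. Heat fluxes are applied on a part of the surface, and the resulting temperatures are recorded there. The anomalies of interest need not be at rest. They may move, appear, split or merge while the measurements are taken.

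For stationary problems, the monotonicity method characterizes the outer shape of an anomaly by definiteness tests. It needs only a sign condition near the boundary of the anomaly. Its starting point is that a larger conductivity has a smaller Neumann-to-Dirichlet operator. For the heat equation this operator is not self-adjoint, and passing to its self-adjoint part does not help. The change caused by a buried anomaly is never semidefinite unless it vanishes (lemma 2.2).

In this work, we solve the problem of extending the method to the heat equation, in every space dimension $n\ge2$. Theorem 2.3 recovers the outer space-time support of a bounded measurable perturbation of a constant or analytic background. The perturbation must locally have one sign near its outer boundary. It need not jump there, and it may vanish to infinite order. Theorem 3.1 gives global uniqueness for time-dependent piecewise analytic conductivities, without any sign condition or known background.

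The main idea is to use two different fluxes. One drives a forward solution and the other a backward solution of the background equation. The classical monotonicity inequalities then hold up to a remainder, which is controlled by the difference of these two solutions. We construct pairs of solutions that concentrate at one boundary point of the anomaly and agree there to leading order. The remainder is negligible for such pairs. All other errors are exponentially small, so the anomaly may be arbitrarily thin near that point.

We next describe earlier work. The monotonicity method is due to Tamburrino and Rubinacci [20]. Harrach and Ullrich [11] justified it using the localized potentials of [9] and the energy inequalities of [14, 16]. Inequalities with additional terms for non-self-adjoint elliptic problems were combined with localized potentials in [10, 8]. We follow this general scheme.

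For the heat equation, Elayyan and Isakov [5] proved uniqueness for moving inclusions with a regular boundary and a jump in the conductivity. Di Cristo and Vessella [3] proved stability. Reconstruction methods include the dynamical probe method [2, 18], the enclosure method [15], and a factorization method for a parabolic-elliptic problem [7]. These results also assume a regular interface and a jump. Uniqueness for time-independent coefficients is studied in [1]. Smooth time-dependent coefficients are treated, under a structural condition, in [6]. Theorem 3.1 is the parabolic counterpart of the theorem of Kohn and Vogelius [17], and we use their strategy of passing through interfaces by unique continuation. To our knowledge, neither of our theorems was previously known.

Our local solutions come from the analytic WKB construction, cf. Sjöstrand [19]. Exponentially growing solutions were used to probe elliptic inclusions in, e.g., [13].

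Section 2 treats moving inclusions and section 3 treats piecewise analytic conductivities. In both, the statements precede the proofs. Section 4 discusses the assumptions.

## 2. Moving inclusions

### 2.1. The setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain. Let $\Gamma\subseteq\partial\Omega$ be non-empty and relatively open. For $T>0$ we put
$$Q=\Omega\times(0,T),\qquad \Sigma=\Gamma\times(0,T).$$
A conductivity is an element of $L^\infty_+(Q)$, i.e., a real bounded function with positive essential infimum. Solutions are complex valued, and $\nabla$ acts in the space variables. The time slices of a set $K\subseteq\mathbb R^{n+1}$ are denoted by $K_t$.

Let $V=L^2(0,T;H^1(\Omega))$, and let $V'$ be its antidual. By the standard variational theory, for each source $\ell\in V'$ there are unique $u^\pm\in V$ with $\partial_tu^\pm\in V'$ such that
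$$\pm\langle\partial_tu^\pm,\psi\rangle+\int_Q\sigma\nabla u^\pm\cdot\nabla\overline\psi=\langle\ell,\psi\rangle\quad\text{for all }\psi\in V,\tag{1}$$
with $u^+(0)=0$ and $u^-(T)=0$. We write $u^\pm=G^\pm_\sigma\ell$. These operators are bounded from $V'$ to $V\cap C([0,T];L^2(\Omega))$. Integration by parts in time gives
$$\langle\ell,G_\sigma^-\ell'\rangle=\overline{\langle\ell',G_\sigma^+\ell\rangle}.\tag{2}$$

Functions $f\in L^2(Q)$ and fluxes $g\in L^2(\Sigma)$ act as sources by $\int_Qf\overline\psi$ and $\int_\Sigma g\overline\psi$. The measurements are given by the local Neumann-to-Dirichlet operator
$$\Lambda(\sigma):L^2(\Sigma)\to L^2(\Sigma),\qquad g\mapsto(G^+_\sigma g)|_\Sigma .$$
By (2), its adjoint is $h\mapsto(G^-_\sigma h)|_\Sigma$.

### 2.2. Monotonicity results for the heat equation

For two conductivities $\sigma$ and $\sigma_0$ we write
$$\kappa=\sigma-\sigma_0,\qquad X=\Lambda(\sigma_0)-\Lambda(\sigma),\qquad M=1+\|\kappa/\sigma\|_\infty,\qquad |F|_\kappa^2=\int_Q|\kappa||F|^2 .$$
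We also use the sesquilinear form
$$m(\ell,\ell')=\overline{\langle\ell',G^+_{\sigma_0}\ell-G^+_\sigma\ell\rangle}.$$
For fluxes it is a measured quantity, since $m(g,h)=(Xg,h)_{L^2(\Sigma)}$.

**Lemma 2.1.** *Let $\ell,\ell'\in V'$, $u=G^+_{\sigma_0}\ell$ and $v=G^-_{\sigma_0}\ell'$. Then*
$$|m(\ell,\ell')|\le M|\nabla u|_\kappa|\nabla v|_\kappa.\tag{3}$$
*Moreover, with $R=M|\nabla u|_\kappa|\nabla(u-v)|_\kappa$,*
$$\int_Q\frac{\sigma_0}{\sigma}\kappa|\nabla u|^2-R\ \le\ \operatorname{Re}m(\ell,\ell')\ \le\ \int_Q\kappa|\nabla u|^2+R.\tag{4}$$

In the stationary problem, equal sources give $u=v$ and $R=0$. The next lemma shows that the remainder cannot be dropped for the heat equation.

**Lemma 2.2.** *Let the support of $\kappa$ have positive distance from $\Sigma$. If $X+X^*$ is positive or negative semidefinite, then $X=0$.*

Both lemmas are proved in subsection 2.5.

### 2.3. Detecting moving inclusions

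We now assume that the known background $\sigma_0$ is positive and real analytic near $\overline Q$. For instance, it may be constant. The inclusion $D$ is the essential support of $\kappa$ in $Q$.

We assume that the inclusion stays away from some part of $\Gamma$. More precisely, we fix a connected open set $\omega\subseteq\Omega$ that contains all points of $\Omega$ near some point of $\Gamma$, and we require that $D$ does not meet $\omega\times(0,T)$.

For a relatively closed set $K\subset Q$ that does not meet $\omega\times(0,T)$, define
$$O(K)=\{(x,t)\in Q:\ x\text{ lies in the component of }\Omega\setminus K_t\text{ that contains }\omega\}.$$
This set is open, because a compact path that avoids $K_t$ also avoids $K_{t'}$ for $t'$ near $t$. The *outer shape* of $K$ is $\operatorname{out}K=Q\setminus O(K)$. It arises by filling, at each time, the regions that $K$ cuts off from $\omega$. We call $K$ a *test set* if $\operatorname{out}K=K$.

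Our only further assumption is the following sign condition.

**(S)** Every point of $Q\cap\partial O(D)$ has a neighbourhood in which $\kappa\ge0$ a.e. or $\kappa\le0$ a.e.

Different inclusions may have different signs. Nothing is required away from the outer boundary.

For a test set $C$, define positive semidefinite operators $E_C^\pm$ on $L^2(\Sigma)$ by
$$(E^\pm_Cg,g)=\int_C|\nabla G^\pm_{\sigma_0}g|^2 .$$
They involve only the background equation.

**Theorem 2.3.** *Assume* (S)*, and let $\beta\ge M\|\kappa\|_\infty$. For every test set $C$,*
$$D\subseteq C\quad\text{if and only if}\quad\begin{pmatrix}\beta E_C^+&X^*\\ X&\beta E_C^-\end{pmatrix}\ge0.\tag{5}$$
*Hence $\operatorname{out}D$ is the intersection of all test sets that satisfy the inequality in* (5).

A suitable $\beta$ can be computed from upper and lower bounds on $\sigma$.

**Remark 2.4.** Noise can be handled as in [11]. Suppose that $\|X^\delta-X\|\le\delta$. Replace $X$ by $X^\delta$ in (5), and add $\delta I$ to the block operator. Every test set that contains $D$ passes this test. For any other test set, the exact block operator has a negative direction, so that set fails once $\delta$ is small enough.

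### 2.4. Localized pairs of solutions

In lemma 2.5 and proposition 2.6, the background only has to be analytic near one point. We write $P_\pm=\pm\partial_t-\nabla\cdot\sigma_0\nabla$.

**Lemma 2.5.** *Let $\sigma_0$ be positive and analytic near $p\in\mathbb R^{n+1}$. Let $\rho$ be a real $C^2$ function with $\rho(p)=0$ and $\nabla\rho(p)\ne0$. For every sufficiently small ball $U$ centred at $p$, there are $c>0$, a function $\varphi$ and vector fields $A^\pm$, all continuous on $\overline U$, and functions $W_N^\pm\in C_c^\infty(U)$, with the following properties as $N\to\infty$.*

(i) *$\varphi(p)=0$, and $\operatorname{Re}\varphi<0$ at every other point of $\overline U\cap\{\rho\le0\}$.*

(ii) *$P_\pm W^\pm_N=O(e^{-cN})$ uniformly on $U\cap\{\rho\le0\}$.*

(iii) *$\nabla W^\pm_N=Ne^{N\varphi}\big(A^\pm+O(1/N)\big)$ uniformly on $U$, and $A^+(p)=A^-(p)\ne0$.*

*Proof.* **The phase.** Translate $p$ to the origin, and rotate the space variables so that $\nabla\rho(p)$ is a positive multiple of $e_n$. Write $x=(x',x_n)$ and $y=(x',t)$. By the implicit function theorem, there are $b,L\in\mathbb R$ such that, near $p$,
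$$s:=x_n-bt-L|y|^2\le-|y|^2\quad\text{on }\{\rho\le0\}.$$
In the coordinates $(y,s)$, the bilinear equation $\nabla\varphi\cdot\nabla\varphi=0$ reads
$$\sum_{i<n}(\partial_i\varphi-2Lx_i\,\partial_s\varphi)^2+(\partial_s\varphi)^2=0 .$$
Prescribe $\varphi=\mathrm ix_1$ on $\{s=0\}$. At $p$ the equation becomes $(\partial_s\varphi)^2=1$, and we choose the simple root $1$. The Cauchy–Kovalevskaya theorem gives an analytic solution near $p$.

Since $\operatorname{Re}\varphi$ vanishes on $\{s=0\}$, we have $\operatorname{Re}\varphi\le s/2$ for $s\le0$ near $p$. This proves (i). Note that $\nabla\varphi(p)=\mathrm ie_1+e_n$.

**The amplitudes.** Fix one of the two signs. Then
$$e^{-N\varphi}P_\pm(e^{N\varphi}a)=P_\pm a-NY_\pm a,$$
where
$$Y_\pm a=2\sigma_0\nabla\varphi\cdot\nabla a+\big(\nabla\cdot(\sigma_0\nabla\varphi)\mp\partial_t\varphi\big)a .$$
Extend all functions holomorphically. Choose holomorphic coordinates $z=(z_0,\dots,z_n)$, centred at $p$, in which the non-vanishing vector field $2\sigma_0\nabla\varphi\cdot\nabla$ equals $\partial_{z_0}$.

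Let $a_0$ solve $Y_\pm a_0=0$ with $a_0=1$ on $\{z_0=0\}$. It has no zeros. Put $\mathcal L=a_0^{-1}P_\pm a_0$, and define
$$b_0=1,\qquad \partial_{z_0}b_{j+1}=\mathcal Lb_j,\qquad b_{j+1}|_{z_0=0}=0 .$$
Then the functions $a_j=a_0b_j$ satisfy $Y_\pm a_{j+1}=P_\pm a_j$.

To estimate them, let $d(z)=r-|z_0|-\max_{i\ge1}|z_i|$ with a small $r\le1$, and set $\|f\|_j=\sup_{d>0}d^j|f|$. Cauchy's estimate on discs of radius $d(z)/(j+1)$ gives
$$\|\partial_{z_i}f\|_{j+1}\le e(j+1)\|f\|_j .$$
Since $\mathcal L$ has order two and bounded coefficients,
$$\|\mathcal Lb_j\|_{j+2}\le C(j+1)(j+2)\|b_j\|_j .$$
Integrating along the segment from $0$ to $z_0$, we obtain
$$\|b_{j+1}\|_{j+1}\le\frac{\|\mathcal Lb_j\|_{j+2}}{j+1}\le C(j+2)\|b_j\|_j .$$
Hence $\|a_j\|_{C^2(\overline U)}\le C_1^{j+1}j!$ on a small real ball $U$.

Let $J=\lfloor N/(eC_1)\rfloor$ and $a^\pm=\sum_{j=0}^JN^{-j}a_j$. For $j\le J$ we have $C_1^jj!N^{-j}\le e^{-j}$. Therefore
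$$\|a^\pm-a_0\|_{C^2(\overline U)}\le\frac{C_1^2}{N}\sum_{j\ge1}je^{1-j}=O(1/N)$$
and
$$e^{-N\varphi}P_\pm(e^{N\varphi}a^\pm)=N^{-J}P_\pm a_J=O(e^{-J}).$$

**The cutoff.** Take $\chi\in C_c^\infty(U)$ with $\chi=1$ near $p$, and put $W_N^\pm=\chi e^{N\varphi}a^\pm$. By (i), we have $|e^{N\varphi}|\le1$ on $\{\rho\le0\}$, and the terms containing derivatives of $\chi$ are exponentially small there. This proves (ii). Property (iii) holds with $A^\pm=\chi a_0\nabla\varphi$, which equals $\mathrm ie_1+e_n$ at $p$ for both signs. ∎

Forward and backward solutions thus share the same phase and the same leading amplitude at $p$. This is what makes (4) usable.

**Proposition 2.6.** *Let $\sigma,\sigma_0\in L^\infty_+(Q)$. Let $U_0$ be an open neighbourhood of $p\in Q\cup\Sigma$, and let $\rho\in C^2(U_0)$ be real with $\rho(p)=0$ and $\nabla\rho(p)\ne0$. Assume the following.*

- *On $Q\cap U_0$, the function $\sigma_0$ agrees with a positive analytic function on $U_0$.*
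- *$\kappa$ vanishes a.e. outside a measurable set $K\subseteq Q$ with $K\cap U_0\subseteq\{\rho\le0\}$.*
- *$\kappa$ has one sign in $Q\cap U_0$, and it does not vanish a.e. in any neighbourhood of $p$.*
- *If $p\in\Sigma$, then $Q\cap U_0=\{\rho<0\}$.*

*Then there are sources $\ell_N^\pm$ such that*
$$\liminf_{N\to\infty}\frac1N\log|m(\ell_N^+,\ell_N^-)|\ge0,\tag{6}$$
*and such that for each neighbourhood $U'$ of $p$ there is $c'>0$ with*
$$\|\nabla G^\pm_{\sigma_0}\ell^\pm_N\|_{L^2(K\setminus U')}=O(e^{-c'N}).\tag{7}$$
*If $p\in Q$, the sources are $L^2$ functions that vanish outside $U_0\cap\{\rho>0\}$. If $p\in\Sigma$, they are fluxes in $L^2(\Sigma)$.*

*Proof.* Apply lemma 2.5 with a small ball $U\subset U_0$. Define
$$\ell_N^\pm=1_{\{\rho>0\}}P_\pm W_N^\pm\quad\text{if }p\in Q,\qquad \ell_N^\pm=\sigma_0\partial_\nu W_N^\pm|_\Sigma\quad\text{if }p\in\Sigma .$$
Let $u_N^\pm=G^\pm_{\sigma_0}\ell_N^\pm$. In both cases,
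$$W_N^\pm-u_N^\pm=G^\pm_{\sigma_0}\big(1_{\{\rho\le0\}}P_\pm W_N^\pm\big)=O(e^{-cN})\quad\text{in }V.\tag{8}$$
Together with (i) and (iii), this gives (7).

Put
$$I_N=N^2\int_{U\cap Q}|\kappa|e^{2N\operatorname{Re}\varphi}.$$
For every $\varepsilon>0$, we have $\operatorname{Re}\varphi>-\varepsilon$ on a neighbourhood of $p$, and $|\kappa|$ has positive integral over it. Hence $\liminf N^{-1}\log I_N\ge0$. In particular, exponentially small terms are $o(I_N)$. By (i), the probability measures on $U\cap Q$ with densities $I_N^{-1}N^2|\kappa|e^{2N\operatorname{Re}\varphi}$ therefore converge weakly to the point mass at $p$.

From (iii) and (8) we conclude that
$$\frac{|\nabla u_N^+|^2_\kappa}{I_N}\to|A^+(p)|^2>0,\qquad\frac{|\nabla(u_N^+-u_N^-)|^2_\kappa}{I_N}\to0 .$$
So the remainder in (4) is $o(I_N)$. By (8), the contribution of $Q\setminus U$ to the integrals in (4) is also $o(I_N)$.

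If $\kappa\ge0$ near $p$, we use the lower bound in (4), and otherwise the upper bound. In both cases $|m(\ell_N^+,\ell_N^-)|\ge c''I_N$ for large $N$, with some $c''>0$. This proves (6). ∎

To apply the proposition, we need a point of contact at which the normal is not parallel to the time axis. We find one by sliding a shrinking ball.

**Lemma 2.7.** *Let $\gamma:[0,1]\to\mathbb R^n$ be a $C^1$ path, $t_0\in\mathbb R$ and $r>0$. Let $B_s\subset\mathbb R^{n+1}$ be the open ball with centre $(\gamma(s),t_0)$ and radius $r(2-s)$. Let $F$ be a closed set that contains $(\gamma(1),t_0)$ and does not meet $\overline{B_0}$.*

*Then there are $s_*\in(0,1)$ and $p=(x,t)\in F\cap\partial B_{s_*}$ such that $x\ne\gamma(s_*)$, and $B_s\cap F=\emptyset$ for all $s\le s_*$.*

*Proof.* Let $s_*$ be the first parameter for which $\overline{B_s}$ meets $F$, and let $p$ be a common point. Only the claim $x\neq\gamma(s_*)$ needs proof. If it fails, the squared distance of $p$ from the centre of $B_s$ is $r^2(2-s_*)^2+O(|s-s_*|^2)$. For $s$ slightly below $s_*$, this is less than $r^2(2-s)^2$, contrary to the choice of $s_*$. ∎

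Holmgren's theorem [12, Theorem 8.6.5] states that, for a distributional solution of a homogeneous linear equation with analytic coefficients, all exterior normals of its support are characteristic. For $P_\pm$, a normal is characteristic only if its spatial part vanishes. Applying lemma 2.7 to the support gives the following familiar consequence.

**(UC)** Let $P_\pm z=0$ in an open set $\mathcal U$ on which $\sigma_0$ is positive and analytic. If $z$ vanishes near $(x,t)$, then it vanishes near $(\tilde x,t)$ for every $\tilde x$ in the same component of $\mathcal U_t$.

This allows us to replace interior sources by boundary fluxes.

**Lemma 2.8.** *Let $\sigma_0$ and $K$ be as in subsection 2.3, and let $f\in L^2(Q)$ vanish outside $O(K)$. Then there are $g_j^\pm\in L^2(\Sigma)$ with $\nabla G^\pm_{\sigma_0}g_j^\pm\to\nabla G^\pm_{\sigma_0}f$ in $L^2(K)^n$.*

*Proof.* By time reversal, it suffices to treat the plus sign. Let $\Phi\in L^2(K)^n$ be orthogonal to $\nabla G^+_{\sigma_0}g$ for all $g\in L^2(\Sigma)$. Let $v$ be the backward solution with source $\psi\mapsto\int_K\Phi\cdot\nabla\overline\psi$.

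By (2), $v$ has zero trace on $\Sigma$. It also satisfies the homogeneous Neumann condition near the point of $\Gamma$ used in the definition of $\omega$. Near that point, and for all $0<t<T$, its extension by zero therefore solves $P_-v=0$. Since $P_-v=0$ in $Q\setminus K$ as well, (UC) gives $v=0$ on $O(K)$. Using (2) again,
$$\int_K\nabla G^+_{\sigma_0}f\cdot\overline\Phi=\int_Qf\overline v=0 .$$
The assertion follows. ∎

### 2.5. Proofs of lemmas 2.1 and 2.2 and theorem 2.3

**Proof of lemma 2.1.** Write $G_\sigma^+\ell=u+w$. Subtracting the two equations (1) and using (2), we find
$$m(\ell,\ell')=\int_Q\kappa\nabla(u+w)\cdot\nabla\overline v .\tag{9}$$
The function $w$ is the forward solution for $\sigma$ with source $\psi\mapsto-\int_Q\kappa\nabla u\cdot\nabla\overline\psi$. Testing with $w$ gives
$$\mathcal E:=\tfrac12\|w(T)\|^2_{L^2(\Omega)}+\int_Q\sigma|\nabla w|^2=-\operatorname{Re}\int_Q\kappa\nabla u\cdot\nabla\overline w .$$
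By the Cauchy–Schwarz inequality,
$$0\le\mathcal E\le\int_Q\frac{\kappa^2}{\sigma}|\nabla u|^2 .\tag{10}$$
Hence, for every $F\in L^2(Q)^n$,
$$\Big|\int_Q\kappa\nabla(u+w)\cdot\overline F\Big|\le|\nabla u|_\kappa|F|_\kappa+\mathcal E^{1/2}\Big(\int_Q\frac{\kappa^2}\sigma|F|^2\Big)^{1/2}\le M|\nabla u|_\kappa|F|_\kappa .$$
The choice $F=\nabla v$ gives (3). The choice $F=\nabla(v-u)$ shows that $\operatorname{Re}m(\ell,\ell')$ differs by at most $R$ from
$$\operatorname{Re}\int_Q\kappa\nabla(u+w)\cdot\nabla\overline u=\int_Q\kappa|\nabla u|^2-\mathcal E .$$
Now (4) follows from (10) and the identity $\kappa-\kappa^2/\sigma=\kappa\sigma_0/\sigma$. ∎

**Proof of lemma 2.2.** Choose Lipschitz cutoffs $\zeta_1(x)$ and $\zeta_2(x)$ that vanish on $\Gamma$, with $\zeta_1=1$ on the support of $\kappa$ and $\zeta_2=1$ on the support of $\zeta_1$.

Let $g$ and $h$ be supported in a time interval $I$ of length $\delta$. The solution $z=G_\sigma^+g$ vanishes before $I$, and $\sup_t\|z(t)\|_{L^2}\le C\|g\|$. Testing its equation with $\zeta_i^2z$ gives
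$$\sup_{t\in I}\|\zeta_iz(t)\|_{L^2}^2+\int_I\|\zeta_i\nabla z\|_{L^2}^2\le C\int_I\|z\nabla\zeta_i\|_{L^2}^2 .$$
We apply this first with $i=2$ and then with $i=1$, and obtain $\int_I\|\zeta_1\nabla z\|_{L^2}^2\le C\delta^2\|g\|^2$. The analogous bound holds for $G^-_{\sigma_0}h$, which vanishes after $I$. By (9),
$$|(Xg,h)|\le C\delta^2\|g\|\|h\|.\tag{11}$$

Now split $(0,T)$ into $k$ equal intervals, and decompose an arbitrary flux accordingly as $g=\sum_ig_i$. If $X+X^*$ is semidefinite, then $|\operatorname{Re}(Xg,g)|^{1/2}$ is a seminorm. Therefore
$$|\operatorname{Re}(Xg,g)|\le k\sum_i|(Xg_i,g_i)|\le CT^2k^{-1}\|g\|^2 .$$
Letting $k\to\infty$ gives $X^*=-X$.

By causality, $(Xg_i,h_j)=0$ for $j<i$. Since $X^*=-X$, the same holds for $j>i$. So (11) yields $\|X\|\le CT^2k^{-2}$ for every $k$, and $X=0$. ∎

**Proof of theorem 2.3.** The block operator in (5) is positive semidefinite if and only if
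$$|m(g,h)|\le\beta\,\|\nabla G^+_{\sigma_0}g\|_{L^2(C)}\|\nabla G^-_{\sigma_0}h\|_{L^2(C)}\quad\text{for all }g,h\in L^2(\Sigma).\tag{12}$$

(a) If $D\subseteq C$, then (12) follows from (3).

(b) Suppose that (12) holds, and that there is a point $(x_1,t_0)\in D\setminus C$. Put $K=C\cup D$. By lemma 2.8 and (3), inequality (12) remains true when $g$ and $h$ are replaced by $L^2$ sources that vanish outside $O(K)$.

Since $C$ is a test set, there is a smooth path $\gamma$ in $\Omega\setminus C_{t_0}$ from a point of $\omega$ to $x_1$. Choose $r$ so small that the closed balls $\overline{B_s}$ of lemma 2.7 lie in $Q\setminus C$, and that $\overline{B_0}\subset\omega\times(0,T)$. Applied with $F=\overline D$, that lemma gives a parameter $s_*$ and a point $p\in D\setminus C$.

We claim that $B_{s_*}\subseteq O(K)$. Let $(x,t)\in B_{s_*}$. At the fixed time $t$, move along the segment from $x$ to $\gamma(s_*)$, and then backwards along $\gamma$. The earlier balls have larger radii, so this path stays in $\bigcup_{s\le s_*}B_s$ and avoids $K$. This proves the claim. In particular $p\in\partial O(D)$, so by (S) the function $\kappa$ has one sign near $p$.

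We can now apply proposition 2.6 with
$$\rho(x,t)=r^2(2-s_*)^2-|x-\gamma(s_*)|^2-(t-t_0)^2 .$$
Indeed, $K\subseteq\{\rho\le0\}$, and $\nabla\rho(p)\ne0$ by lemma 2.7. The resulting sources vanish outside $O(K)$, so they satisfy (12). Since $p\notin C$, the right-hand side of (12) decays exponentially by (7). This contradicts (6).

(c) Every test set that contains $D$ also contains $\operatorname{out}D$, and $\operatorname{out}D$ is itself a test set. This proves the last assertion. ∎

## 3. Piecewise analytic conductivities

### 3.1. The setting

In this section the Lipschitz domain $\Omega$ is also assumed to be subanalytic. Polyhedra and domains with analytic boundary are examples.

We call $\sigma\in L^\infty_+(Q)$ *piecewise analytic* if there are finitely many disjoint open subanalytic sets $Q_j\subseteq Q$ with the following two properties. Their closures cover $Q$, and on each $Q_j$ the function $\sigma$ agrees with a function that is positive and analytic near $\overline{Q_j}$.

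The interfaces may move, have corners, meet the boundary and change their topology. The conductivity may also jump in time.

### 3.2. Uniqueness from local measurements

**Theorem 3.1.** *Let $\sigma_1$ and $\sigma_2$ be piecewise analytic, possibly with respect to different partitions. If $\Lambda(\sigma_1)=\Lambda(\sigma_2)$, then $\sigma_1=\sigma_2$ a.e. in $Q$.*

Both $\Gamma$ and $T$ may be arbitrarily small, and the conductivity need not be known near $\Gamma$.

### 3.3. Proof of theorem 3.1

We use the stratification theorem for bounded subanalytic sets [4]. It partitions $\overline Q$ into finitely many connected analytic submanifolds, called strata. The set $Q$ and all pieces of both partitions are unions of strata. The closure of each stratum consists of that stratum and of strata of lower dimension.

We call the strata of dimension $n+1$ *cells* and those of dimension $n$ *faces*. The remaining strata form a closed set $Z$. A cell is *good* if $\sigma_1=\sigma_2$ on it, and *bad* otherwise.

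Locally, a face is the zero set of an analytic function $\rho$ with non-zero differential. We call a point of a face *transversal* if $\nabla\rho\ne0$ there. After a spatial rotation, $(x',\rho,t)$ are analytic coordinates near such a point. By a *box* we mean a small rectangular neighbourhood in these coordinates. We take it so small that each of its halves $\{\pm\rho>0\}$ lies in a single cell or outside $\overline Q$, and that the analytic pieces on either half extend to positive analytic functions on the whole box.

We need two observations.

**(A) Unique continuation through a face.** Let $z$ and $\nabla z$ be square integrable in a box in $Q$, and let $z$ solve the homogeneous forward or backward equation for $\sigma_1$. If $z$ vanishes near one point, then it vanishes near the whole time slice of the box through that point.

Indeed, (UC) shows that $z$ vanishes on one half of the box during a short time interval. During that interval, $z$ therefore solves the equation whose coefficient is continued analytically from the other half. A second application of (UC) proves the claim.

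**(B) A sign near a bad cell.** Suppose that the half $\{\rho<0\}$ of a box lies in a bad cell. Then the face contains a point of the box near which $\sigma_1-\sigma_2$ has a strict sign on $\{\rho<0\}$.

Indeed, the analytic continuation of $\sigma_1-\sigma_2$ from that half is not identically zero, because cells are connected. It therefore has the form $\rho^ja$, where $j\ge0$ and $a$ is analytic and not identically zero on the face. Choose a point of the face at which $a\neq0$.

Now suppose that a bad cell exists. By Sard's theorem, there is $t_0\in(0,T)$ that is a regular value of the time function on every stratum, and whose slice meets a bad cell. All face points at time $t_0$ are then transversal. Moreover, $Z_{t_0}$ is a finite union of submanifolds of dimension at most $n-2$. Hence $\Omega\setminus Z_{t_0}$ is connected, and there is a point $x_0\in\Gamma\setminus Z_{t_0}$.

Let $U_1$ be a box around $(x_0,t_0)$ with $U_1\cap Q=\{\rho<0\}$ and $U_1\cap\partial Q\subset\Sigma$.

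**Step 1: The cell that contains $U_1\cap Q$ is good.** Otherwise, (B) allows us to apply proposition 2.6 at a point of $\Sigma$, with $\sigma=\sigma_1$, $\sigma_0=\sigma_2$ and $K=Q$. By (6), there are fluxes $g,h$ with $m(g,h)\ne0$. This contradicts $\Lambda(\sigma_1)=\Lambda(\sigma_2)$.

**Step 2: The solutions agree in the accessible region.** Let $\mathcal U$ be the open set formed by the good cells and by the transversal face points in $Q$ that have good cells on both sides. Let $O$ be the set of points that can be joined to $U_1\cap Q$ by a path in $\mathcal U$ at fixed time. This set is open.

For any source $\ell$, the difference $z=G^\pm_{\sigma_1}\ell-G^\pm_{\sigma_2}\ell$ solves the homogeneous equation in $\mathcal U$, with zero flux on $U_1\cap\Sigma$. We claim that
$$z|_\Sigma=0\quad\text{implies}\quad z|_O=0.\tag{13}$$
To see this, extend $z$ by zero to $U_1$. By (UC), it vanishes on $U_1$. Its vanishing then propagates along paths at fixed time, by (UC) inside the cells and by (A) across the faces.

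Since $\Lambda(\sigma_1)^*=\Lambda(\sigma_2)^*$, (13) gives $G^-_{\sigma_1}h=G^-_{\sigma_2}h$ on $O$ for all $h\in L^2(\Sigma)$. Now consider a source of the form
$$\langle\ell,\psi\rangle=\int_O\big(f\overline\psi+F\cdot\nabla\overline\psi\big),\qquad f\in L^2(O),\quad F\in L^2(O)^n.\tag{14}$$
By (2), the solutions $G^+_{\sigma_1}\ell$ and $G^+_{\sigma_2}\ell$ have the same trace on $\Sigma$. A second application of (13) yields
$$G^+_{\sigma_1}\ell=G^+_{\sigma_2}\ell\quad\text{on }O.\tag{15}$$

**Step 3: The accessible region borders a bad cell.** Let $Y$ be the component of $\mathcal U_{t_0}$ that contains $(U_1\cap Q)_{t_0}$. It is a non-empty open proper subset of the connected set $\Omega\setminus Z_{t_0}$. So it has a boundary point $x_1$ in that set.

The point $(x_1,t_0)$ lies neither in $\mathcal U$ nor in a bad cell. It therefore lies on a face with one good side and one bad side. Take a box $U_2\subset Q$ around it, with good half $H=U_2\cap\{\rho>0\}$.

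The set $Y\times\{t_0\}\subset O$ meets $H$. Since $O$ is open and the time slices of $H$ are connected, we have $H\subseteq O$ after shortening the time interval of the box.

**Step 4: Removing the interface from the background.** Let $\tilde\sigma$ be the analytic continuation of $\sigma_2$ from the bad half to $U_2$. Put
$$\eta=(\tilde\sigma-\sigma_2)1_H,\qquad\tau_j=\sigma_j+\eta\quad(j=1,2).$$
Since $\sigma_1=\sigma_2$ on $H$, both $\tau_j$ are conductivities. Moreover, $\tau_2=\tilde\sigma$ a.e. in $U_2$, and $\tau_1-\tau_2=\sigma_1-\sigma_2$.

Let $f\in L^2(Q)$ vanish outside $O$, and let $u=G^+_{\tau_1}f$. Then $u=G^+_{\sigma_1}\ell$, where $\ell$ has the form (14) with $F=-\eta\nabla u$. By (15), the function $\tilde u=G^+_{\sigma_2}\ell$ agrees with $u$ on $O$. Thus $F=-\eta\nabla\tilde u$, which means that $\tilde u=G^+_{\tau_2}f$.

It follows that the form $m$ of the pair $(\sigma,\sigma_0)=(\tau_1,\tau_2)$ vanishes on all $L^2$ sources that vanish outside $O$.

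On the other hand, by (B), this pair satisfies the assumptions of proposition 2.6 at a point of the face in $U_2$, with $K=Q\setminus H$. The sources in that proposition vanish outside $H\subseteq O$, so (6) gives a contradiction.

Hence all cells are good, and $\sigma_1=\sigma_2$ a.e. ∎

## 4. Conclusion and discussion

The Neumann-to-Dirichlet operator of the heat equation is not monotone in the conductivity. Monotonicity does hold approximately on pairs of forward and backward solutions that nearly coincide on the anomaly, and such pairs can be localized in space and time. This gives an exact definiteness test for moving inclusions, and global uniqueness for time-dependent piecewise analytic conductivities.

The regularity required in theorem 2.3 concerns only the known background. Its analyticity provides unique continuation and the exponential accuracy in lemma 2.5. That accuracy lets us treat contrasts that vanish to infinite order. We have not proved the same statement for merely smooth backgrounds, nor without the sign condition (S).

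The fluxes used in the proof may be very large. Remark 2.4 shows that each test gives the correct answer for sufficiently small noise, but it provides no rate. The resolution attainable with finitely many noisy measurements remains to be studied.
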